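\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fb}{\mathbb F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cq}{\check q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\bC}{\mathbf C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\hdeg}{\operatorname{hdeg}}

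\begin{document}

\title[PBW theorem for extensions of quantum toroidal $\gl_1$]
{A PBW theorem for extensions of a commuting pair of quantum toroidal $\gl_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin glued two quantum toroidal $\gl_1$ algebras into an algebra $\A_{M,N}$, $M,N\in\Z$, and asked for a PBW type result. We prove a PBW theorem for all $M$, $N$ and at every level. Normally ordered products of currents form a topological basis of the algebra acting on restricted modules, and the space indexing this basis is independent of $M$, $N$ and the level. As consequences we obtain a triangular decomposition, non-zero modules at all levels, and a complete description of the correlation functions of the gluing currents $X^+_i(z)$.
\end{abstract}

\keywords{quantum toroidal algebra, PBW theorem, fused currents, correlation functions}

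\maketitle

\section{Introduction}

Many vertex operator algebras are obtained by gluing: one takes two algebras whose degenerate fields have opposite monodromy and adjoins products of these fields, see \cite{CG}, \cite{PR}. For a pair of affine Yangians of $\gl_1$, relations for the new fields were proposed in \cite{LL}. The basic problem about such a presentation is whether it is consistent, that is, whether the glued algebra has the expected size.

A $q$-analog of this construction was introduced by Feigin, Jimbo and Mukhin \cite{FJM}. Their algebra $\A_{M,N}$ extends the tensor product $\K$ of two quantum toroidal $\gl_1$ algebras by infinitely many currents $X^\pm_i(z)$. The integer $M$ relates the parameters of the two factors, and $N$ is a shift. For $(M,N)=(\pm1,0)$ one recovers quantum toroidal $\gl_2$ \cite{FJM2}. For general $M,N$, free field modules were found in \cite{FJM} at special values of the level $C$. The size of the algebra, in the form of a character or a PBW theorem, heads the list of open questions there.

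In this paper we answer this question for all $M$, $N$ and all $C\in\C^\times$. Our main result, Theorem \ref{thm:PBW}, says that the Fourier coefficients of the normally ordered products
\begin{align*}
:X^-_{j_1}(w_1)\cdots X^-_{j_l}(w_l)\cdot(\text{currents of }\K)\cdot X^+_{i_1}(z_1)\cdots X^+_{i_k}(z_k):\,,
\end{align*}
with $j_1\le\dots\le j_l$ and $i_1\le\dots\le i_k$, form a topological basis. The only constraints are the relations of $\K$ and the symmetry in variables with equal labels. Thus $\A_{M,N}$ has the size of $\K$ tensored with a polynomial ring in the modes of all $X^\pm_i(z)$. In particular the relations of \cite{FJM} never collapse the algebra, and no Serre relations are missing from them.

The relations contain infinite sums, so a class of modules has to be specified. We use restricted modules, see Section \ref{sec:restricted}. They include the admissible modules of \cite{FJM}. The larger class is natural, because for $|M|\ge2$ tensor products of the basic Fock modules need not be admissible. We do not claim linear independence on admissible modules alone.
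\medskip

Let us describe the argument.

Following the method of Feigin and Stoyanovsky \cite{FS}, we filter the space of matrix elements and describe the leading terms as Laurent polynomials. Spanning is proved by showing that several series of poles have residues of lower order.

The main work is to show that every candidate for a leading term occurs. Shuffle realizations of quantum loop and quiver quantum toroidal algebras \cite{N1}, \cite{N2}, \cite{NT} do not apply directly. Here the currents $X^+_i(z)$ fuse with those of $\K$ and change their labels, and $[X^+,X^-]$ is not a Cartan current. Relations of this shape occur in Majid's double bosonization \cite{Ma}, where no fusion or completion is involved.

We realize the leading terms in long tensor products. As a tool we show that the infinite sums suggested in \cite[Section 4.3]{FJM} for a coproduct define a module over a field of formal series, provided the levels are non-resonant. Two further steps are needed. For $|M|\ge2$ no single order of the tensor factors produces all leading terms, so we work locally on the configuration space, with an order depending on the point. Next, Fock modules reach only countably many levels. An ultraproduct gives all transcendental levels, and every level is a product of two such.

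We do not treat the gluing of more than two algebras, or the expected $SL(2,\Z)$ symmetry.
\medskip

The text is arranged as follows. Section \ref{sec:gl1} collects the facts we need about quantum toroidal $\gl_1$, and Section \ref{sec:alg} recalls $\A_{M,N}$. In Section \ref{sec:PBW} we state the theorem, prove the spanning part and draw the consequences. In Section \ref{sec:rep} we prove linear independence. The relations on tensor products are verified in Appendix \ref{sec:app}.
\medskip

\noindent{\it Notation.}\quad
The parameters are those of \cite{FJM}. We have $q_1q_2q_3=1$, the numbers $q_1,q_2$ are multiplicatively independent, and $|q_1|<1$. Powers are defined by logarithms with $\sum\log q_i=0$. We write
\[
q=q_1,\quad s_i=q_i^{1/2},\quad \beta=-\frac{\log q_3}{\log q_1},\quad \varkappa=\frac1{s_1^{-1}-s_1},\quad \delta(x)=\sum_{n\in\Z}x^n,
\]
and $(x;q)_n=(x;q)_\infty/(q^nx;q)_\infty$ for $n\in\Z$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

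The {\it mirror image} of a formula is obtained by reversing all products and tensor products, and exchanging $e$ with $f$ and the superscripts $+$ with $-$.

\section{Quantum toroidal $\gl_1$ algebra.}\label{sec:gl1}

\subsection{Conventions}
Put $g(z,w)=\prod_{i=1}^3(z-q_iw)$, $\kappa_r=\prod_{i=1}^3(1-q_i^r)$ and
\[
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)}=\omega(q/x).
\]
We write $\omega^+$ and $\omega^-$ for the expansions at $x=0$ and $x=\infty$.

The algebra $\E_1$ is generated by invertible central elements $C,K$ and the coefficients of $e(z)=\sum e_nz^{-n}$, $f(z)=\sum f_nz^{-n}$ and $\psi^\pm(z)=\exp(\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r})$. With $C^{(\pm)}=C^{(1\pm1)/2}$, the relations are
\begin{align*}
&[h_r,h_s]=\delta_{r+s,0}\frac{C^r-C^{-r}}{r\kappa_r},\\
&\kappa_1[e(z),f(w)]=\delta(Cw/z)\psi^+(w)-\delta(Cz/w)\psi^-(z),\\
&g(C^{(\pm)}z,w)\psi^\pm(z)e(w)=-g(w,C^{(\pm)}z)e(w)\psi^\pm(z),\\
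&g(z,w)e(z)e(w)=-g(w,z)e(w)e(z),\\
&\Sym\, z_1z_2^2[e(z_1),[e(z_2),e(z_3)]]=0,
\end{align*}
and the mirror images of the last three. In \cite{FJM} this is $\E_1[K]$ with $\psi_0=1$. The elements $C,K$ are grouplike. With $C_1=C\otimes1$ and $C_2=1\otimes C$,
\begin{equation}\label{copro}
\begin{aligned}
\Delta e(z)&=e(z)\otimes1+\psi^-(z)\otimes e(C_1z),&\Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(C_1z),\\
\Delta f(z)&=f(C_2z)\otimes\psi^+(z)+1\otimes f(z),&\Delta\psi^+(z)&=\psi^+(C_2z)\otimes\psi^+(z).
\end{aligned}
\end{equation}
The degree of $e_n,f_n,h_n$ is $n$.

\subsection{Fused currents}
Define series $L_0^\pm(z)$ in $z^{\mp1}$ with constant terms $K^{\pm1}$ by $L_0^\pm(qz)=\psi^\pm(z)L^\pm_0(z)$. For $r>0$ set
\begin{align*}
L^-_r(z)&=(-\varkappa\kappa_1)^rL_0^-(q^{-r}z)\,e(q^{-r}z)\cdots e(q^{-1}z),\\
L^+_r(z)&=(\varkappa\kappa_1)^rf(q^{-1}z)\cdots f(q^{-r}z)\,L^+_0(q^{-r}z),
\end{align*}
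and put $L^\pm_{-1}=0$. These are the currents $k^\pm_r(q^{-r}z)$ of \cite{FJM}. They are defined on graded modules in which every cyclic submodule has degrees bounded above. The relations of $\E_1$ give
\begin{equation}\label{psiL}
\begin{aligned}
\psi^-(u)L^-_r(z)&=\frac{\omega^-(z/u)}{\omega^-(q^{-r}z/u)}L^-_r(z)\psi^-(u),\\
\psi^+(u)L^-_r(z)&=\frac{\omega^+(z/Cu)}{\omega^+(Cq^{-r}z/u)}L^-_r(z)\psi^+(u).
\end{aligned}
\end{equation}
By \cite[Lemmas 2.5, 2.6]{FJM2}, whose proofs use only the boundedness of degrees,
\begin{align}
&\Delta L^-_r(z)=\sum_{r'+r''=r}L^-_{r'}(z)\otimes L^-_{r''}(C_1q^{-r'}z),\label{DL}\\
&e(u)L^-_r(z)-\omega^-(z/u)L^-_r(z)e(u)\label{eL}\\
&\qquad=\varkappa\,\delta(z/u)L^-_{r+1}(qz)-\varkappa\,\delta(q^{-r-1}z/u)\psi^-(u)L^-_{r+1}(z),\notag\\
&L^-_r(z)f(u)-\omega^+(Cq^{-r}z/u)f(u)L^-_r(z)\label{fL}\\
&\qquad=\varkappa\,\delta(Cq^{-r}z/u)L^-_{r-1}(z)-\varkappa\,\delta(z/qCu)L^-_{r-1}(z/q)\psi^+(u).\notag
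\end{align}
The mirror images of \eqref{psiL}--\eqref{fL} hold as well.

\subsection{Wheel conditions}
Put $\zeta(z,w)=g(z,w)/(z-w)$. Let $\cS_n$ be the space of symmetric Laurent polynomials in $u_1,\dots,u_n$ which vanish when $\{u_1/u_2,u_2/u_3,u_3/u_1\}=\{q_1,q_2,q_3\}$. The cubic relation says that the matrix elements of $\prod_{a<b}\zeta(u_a,u_b)\,e(u_1)\cdots e(u_n)$ satisfy these wheel conditions, and similarly for $f$; see \cite{FJMM}, \cite[Section 6]{NSS}.

\begin{prop}[\cite{N1}]\label{prop:wheel}
The space $\cS_n$ consists of the polynomials $\Sym\bigl(F\prod_{a<b}\zeta(u_a,u_b)\bigr)$, where $F$ is any Laurent polynomial.
\end{prop}

In \cite{N1} the parameters are indeterminates, but the statement carries over to ours. It is an equality of two ideals, so it can be checked after completion at each point $(p_1,\dots,p_n)$. Units can be absorbed in $F$. Hence, in the coordinates $\log(u_a/p_a)$, both completed ideals depend only on which ratios $p_a/p_b$ equal $1,q_1,q_2,q_3$. The possible patterns are the same for all multiplicatively independent $q_1,q_2$.

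\section{Algebra $\A_{M,N}$.}\label{sec:alg}

\subsection{Definition}
Exchanging $q_2$ with $q_3$ identifies $\A_{M,N}$ with $\A_{-M,N}$, so we assume $M\ge0$. Set
\[
\cq_1=q^{-1},\qquad \cq_2=q_2q^{1-M},\qquad \cq_3=q_3q^{1+M},\qquad \eta=(-1)^{M+1}.
\]
A check marks an object built from $\cq_1,\cq_2,\cq_3$. Let $\K=\E_1\otimes\check\E_1/(C-s_1^N\check C)$.

The algebra $\A_{M,N}$ extends $\K$ by currents $X^+_i(z)$ and $X^-_j(z)$. The labels $i$ and $j$ each run over a coset of $\Z$ in $\frac12\Z$, with $i+j\in\Z+N/2$. The two possible labelings give isomorphic algebras \cite[Lemma 3.1]{FJM}, and we use both. The new currents are odd if $\eta=-1$, and $[X^+,X^-]=X^+X^--\eta X^-X^+$.

It is convenient to regard them as functions of a pair $\bz=(z,\check z)$:
\[
X^+(z,q^iz)=X^+_i(z),\qquad X^-(z,q^{-j}z)=X^-_j(z).
\]
Pairs are multiplied componentwise. We write $\bC=(C,\check C)$, and for $\br=(r,\check r)$,
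\[
\bq^{\br}=(q^r,\cq_1^{\,\check r}),\qquad |\br|=r+\check r,\qquad L^\pm_{\br}(\bz)=L^\pm_r(z)\check L^\pm_{\check r}(\check z).
\]
For $\bx=(x,q^nx)$ with $n\in\Z$, put $\delta(\bx)=[n=0]\,\delta(x)$ and
\[
\Omega(\bx)=(q_2\cq_2)^{-M/2}\frac{(x;q)_n(qx;q)_n}{(x/q_2;q)_{n+M}(x/q_3;q)_{n-M}}.
\]
One checks that
\begin{equation}\label{Omega}
\begin{gathered}
\Omega(\bx)\Omega(\bx^{-1})=1,\qquad \Omega(qx,\check x)=\omega(1/x)\Omega(\bx),\\
\Omega(x,\cq_1\check x)=\check\omega(1/\check x)\Omega(\bx).
\end{gathered}
\end{equation}
Finally, for $d\in\Z$, with empty products equal to $1$, set
\[
\gamma_d(z,w)=\frac{\prod_{r=1}^{d-1}(z-q^rw)}{\prod_{r=0}^{-d}(z-q^{-r}w)}\prod_{r=0}^{M-d-1}(z-q_2q^{-r}w)\prod_{r=0}^{-M-d-1}(z-q_3q^{-r}w).
\]
There are constants $\epsilon_d\ne0$, with $\epsilon_0=1$, such that
\begin{equation}\label{eps}
\epsilon_d\,\gamma_{-d}(w,z)/\gamma_d(z,w)=\eta\,\Omega(z/w,q^{-d}z/w).
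\end{equation}
In this notation the relations of \cite[Section 3.1]{FJM} read as follows.
\medskip

\noindent(R1)\quad We impose
\begin{align*}
&KX^+(\bz)K^{-1}=q_2^{\beta/2}X^+(\bz),\\
&\psi^\pm(u)X^+(\bz)\psi^\pm(u)^{-1}=\omega^\pm(z/C^{(\pm)}u)X^+(\bz),\\
&e(u)X^+(\bz)-\omega^-(z/u)X^+(\bz)e(u)=\varkappa\,\delta(z/u)X^+(qz,\check z),\\
&[f(u),X^+(\bz)]=\varkappa\,\delta(z/qCu)X^+(z/q,\check z)\psi^+(u),
\end{align*}
their checked versions, in which $\check z$ takes the role of $z$, and all mirror images.
\medskip

\noindent(R2)\quad For $d=j-i$ we impose
\[
\gamma_d(z,w)X^+_i(z)X^+_j(w)=\epsilon_d\,\gamma_{-d}(w,z)X^+_j(w)X^+_i(z)
\]
and its mirror image. A rational coefficient of a product of currents is always expanded in the domain where the variables decrease from left to right.
\medskip

\noindent(R3)\quad With sums over $\br\in\Z_{\ge0}^2$,
\[
[X^+(\bz),X^-(\bw)]=\sum_{\br}\delta\Bigl(\frac{\bC\bq^{-\br}\bw}{\bz}\Bigr)L^+_{\br}(\bw)-(-1)^N\sum_{\br}\delta\Bigl(\frac{\bC\bq^{-\br}\bz}{\bw}\Bigr)L^-_{\br}(\bz).
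\]

\subsection{Restricted modules}\label{sec:restricted}
The coefficient of $z^{-n}$ in $X^\pm_i(z)$ has degree $n$ and weight $\pm1$, while $\K$ has weight $0$. Consider a space $W$ graded by degree and weight, on which the generators act and $C$ is a scalar, called the level. We call $W$ a {\it restricted module} if the relations hold and the following is true.
\begin{quote}
For all $v\in W$ and $n\ge0$, the degrees occurring in the vectors $xv$ are bounded above as $x$ runs over the words in the generators with at most $n$ letters $X^\pm$.
\end{quote}
This condition makes all sums in the relations finite on each vector. An admissible module has finite-dimensional graded pieces and degrees bounded above in each weight, so it is restricted.

A {\it matrix element} is a finite sum $\varphi$ of functionals $x\mapsto\langle v'|x|v\rangle$, where $v$ is a homogeneous vector and $v'$ a homogeneous covector of a restricted module.

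We need two more gradings and one automorphism. The {\it horizontal degree} is given by
\[
\hdeg e=\hdeg\check e=1,\quad \hdeg f=\hdeg\check f=-1,\quad \hdeg X^\pm_i=-i,\quad \hdeg K=N/2,
\]
and is zero on the other generators. The {\it $K$-degree} is $1$ on $K$, $-1$ on $\check K$ and $0$ on the other generators. The automorphism $\sigma$ is given by
\[
X^\pm_i(z)\mapsto z^{\pm1}X^\pm_i(z),\qquad e\mapsto qe,\qquad f\mapsto q^{-1}f,\qquad K\mapsto CK,
\]
and fixes the other generators. Compatibility with (R1)--(R3) is immediate in each case.

\subsection{Fock modules}\label{sec:Fock}
We take three modules from \cite[Theorem 4.2, Lemma 4.4]{FJM}.

The module $\F_1$ has shift $N=1$ and level $s_1$. It is the Fock space of the $h_r$. The currents $e(z),f(z)$ act by vertex operators in which every $h_r$ has a non-zero coefficient, while $X^\pm,\check e,\check f,\check h_r$ act by zero. Its checked version $\check\F_1$ has shift $1$ and level $1$.

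The module $\Fb$ is their $\Fb_{2;2}$ with $(q_2,q_3,M)$ replaced by $(q_3,q_2,-M)$. It has shift $-M-1$ and level $s_3$. Its subspace of weight $n$ is a Fock space of the $h_r,\check h_r$ with top vector $|n\rangle$, and $X^\pm_i(z)$ are vertex operators. Up to a non-zero monomial,
\begin{equation}\label{Fockcorr}
\langle k|X^+_{i_1}(z_1)\cdots X^+_{i_k}(z_k)|0\rangle=\prod_{a<b}\frac{(z_b/q_3z_a;q)_{i_b-i_a-M}}{(qz_b/z_a;q)_{i_b-i_a-1}}.
\end{equation}
The degree of $|n\rangle$ is $(M-1)n^2/2+O(n)$. So for $M\ge2$ the weight zero subspace of $\Fb\otimes\Fb$ has unbounded degrees.

\section{PBW theorem.}\label{sec:PBW}

\subsection{Numerators}
Call $X^\pm_i,e,f,\check e,\check f$ the basic currents. Any two of them satisfy a relation
\begin{equation}\label{pair}
\gamma_{YY'}(z,w)Y(z)Y'(w)=\mathrm{const}\cdot\gamma_{Y'Y}(w,z)Y'(w)Y(z),
\end{equation}
with a non-zero constant. For $X^+_i,X^+_j$ we take $\gamma_{j-i}$. We take further
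\begin{align*}
&\gamma_{ee}=\zeta,&&\gamma_{eX^+}(u,z)=u-z,\qquad \gamma_{X^+e}(z,u)=(u-z)\omega(z/u),\\
&&&\gamma_{fX^+}(u,z)=\gamma_{X^+f}(z,u)=z-qCu,
\end{align*}
with their mirror and checked versions. For the pairs $(e,f)$, $(\check e,\check f)$ and $(X^+,X^-)$, in either order, we take the product of the linear forms annihilating the delta functions in the commutator. For a current of $\E_1$ and one of $\check\E_1$ we take $1$.

The {\it numerator} of a product $Y_1(z_1)\cdots Y_p(z_p)$ is its multiple by $\prod_{a<b}\gamma_{Y_aY_b}(z_a,z_b)$.

\begin{lem}\label{lem:num}
Up to a non-zero constant, the numerator does not depend on the order of the factors. It is symmetric in the variables of equal currents, and its matrix elements are Laurent polynomials.
\end{lem}
\begin{proof}
Neighboring factors are exchanged by \eqref{pair}. Each variable can thus be moved to the right end, where its powers are bounded below. A homogeneous series with this property is a Laurent polynomial.
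\end{proof}

So matrix elements of products of basic currents are expansions of rational functions. Equality of these functions is denoted by $\simeq$. Statements about their poles, zeros and exchange factors are mirror symmetric, and we prove them for one side only.

\begin{lem}\label{lem:exch}
The following relations and their mirror images hold:
\begin{align*}
L^-_{\br}(\by)X^+(\bz)&\simeq\Omega(\by/\bz)\,X^+(\bz)L^-_{\br}(\by),\\
L^+_{\br}(\by)X^+(\bz)&\simeq\Omega(\bC\bq^{-\br}\by/\bz)\,X^+(\bz)L^+_{\br}(\by),\\
L^-_{\br}(\by)L^-_{\bs}(\bz)&\simeq\frac{\Omega(\by/\bz)}{\Omega(\bq^{\bs-\br}\by/\bz)}\,L^-_{\bs}(\bz)L^-_{\br}(\by).
\end{align*}
Here the arguments of $\Omega$ are of the form $(x,q^nx)$, $n\in\Z$.
\end{lem}
\begin{proof}
Take $\br=0$ in the first two lines. By (R1) the exchange factor is a series in $y$ or $y^{-1}$. It is determined by its constant term and its behavior under $\by\mapsto(qy,q\check y)$. These agree with those of $\Omega$, by \eqref{Omega} and $q_2^{\beta/2}\cq_2^{\check\beta/2}=(q_2\cq_2)^{M/2}$. For the general case use
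\begin{gather*}
e(u)X^+(\bz)\simeq\omega(z/u)X^+(\bz)e(u),\qquad f(u)X^+(\bz)\simeq X^+(\bz)f(u),\\
e(u)L^-_s(z)\simeq\omega(z/u)L^-_s(z)e(u),
\end{gather*}
and their checked versions. The products of the factors $\omega$ telescope by \eqref{Omega}.
\end{proof}

\subsection{Statement}
A {\it type} is a collection $t=(J,m,\check m,n,\check n,I,\alpha,\check\alpha)$. Here $J=(j_1\le\dots\le j_l)$ and $I=(i_1\le\dots\le i_k)$ are sequences of labels, $m,\check m,n,\check n\ge0$, and $\alpha,\check\alpha\in\Z$. With $\|I\|=\sum i_a^2$, its height is
\[
\hgt t=\bigl(k+l,\ m+\check m+n+\check n,\ \|I\|+\|J\|\bigr).
\]
Heights are well ordered lexicographically. Put $H^\pm=\exp\sum_{r>0}(y_{\pm r}h_{\pm r}+\check y_{\pm r}\check h_{\pm r})$, with new variables $y=(y_r,\check y_r)_{r\neq0}$. Let $Q_t$ be the numerator of
\begin{equation}\label{product}
H^-\,X^-_{j_1}(w_1)\cdots X^-_{j_l}(w_l)\;f^m\,\check f^{\check m}\,e^n\,\check e^{\check n}\;X^+_{i_1}(z_1)\cdots X^+_{i_k}(z_k)\,H^+K^\alpha\check K^{\check\alpha},
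\end{equation}
where $e^n$ stands for $e(u_1)\cdots e(u_n)$, and every current has its own variable. For a matrix element $\varphi$, the value $Q_t(\varphi)$ lies in the ring $\cR_t$ of polynomials in $y$ which are Laurent polynomials in the other variables.

Cartan generators can be moved to the ends of any product. Hence Lemma \ref{lem:num} gives the following.
\begin{itemize}
\item[($*$)] If $Q_t(\varphi)=0$, then $\varphi$ vanishes on all products of the currents in \eqref{product}, taken in any order, with any $h_r,\check h_r$ inserted and with the same total powers of $K,\check K$. This includes products in which some currents are fused.
\end{itemize}

Grade $\cR_t$ by giving a monomial the degree of its coefficient in $Q_t$. For a graded space $V$ write $V^\vee=\oplus_dV_d^*$. For $\xi\in\cR_t^\vee$, the expression $\xi(Q_t)$ is an infinite sum of coefficients of $Q_t$ which is finite on every vector of a restricted module. Let $\widehat\A^{\,C}_{M,N}$ be the span of these operators, two of them being identified if they agree on all restricted modules of level $C$. By ($*$) this is an algebra. It contains the generators and the coefficients of all fused currents. It is the completion of $\A_{M,N}$ to which our theorem refers.

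Let $\Lambda_I$ be the ring of Laurent polynomials in $z_1,\dots,z_k$ which are symmetric in variables with equal labels. Set
\[
\cP_t=\Lambda_J\otimes\bigl(\cS_m\otimes\check\cS_{\check m}\otimes\C[y]\otimes\cS_n\otimes\check\cS_{\check n}\bigr)\otimes\Lambda_I\ \subset\ \cR_t .
\]
Set also $D_t=D'_tD^+_ID^-_J$, where
\[
D^+_I=\prod_{a<b}\ \prod_{0<r<i_b-i_a}(z_a-q^rz_b),\qquad D^-_J=\prod_{a<b}\ \prod_{0<r<j_b-j_a}(w_b-q^rw_a),
\]
and $D'_t$ is the product of the $\gamma_{YY'}$ over all pairs in \eqref{product} taken from two different groups among $X^-,f,\check f,e,\check e,X^+$. All these $\gamma_{YY'}$ are polynomials. Choose a homogeneous linear map $\cR_t\to\cP_t$ sending $D_tF$ to $F$ for $F\in\cP_t$. The image $\mathsf P_t$ of $Q_t$ is the {\it normally ordered product} of type $t$.

\begin{thm}\label{thm:PBW}
For all $M,N\in\Z$ and $C\in\C^\times$, the map
\[
\bigoplus_t\cP_t^\vee\longrightarrow\widehat\A^{\,C}_{M,N},\qquad (\xi_t)\mapsto\sum_t\xi_t(\mathsf P_t),
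\]
is an isomorphism of vector spaces.
\end{thm}

In other words, expand each $\mathsf P_t$ in a homogeneous basis of $\cP_t$. Then every homogeneous element of the algebra is a unique series in the coefficients, involving finitely many types. The monomial symmetric functions in $\Lambda_I$ correspond to commutative monomials in the modes of $X^+_{i_1},\dots,X^+_{i_k}$. We deduce the theorem from its dual form.

\begin{thm}\label{thm:dual}
Fix $M,N,C$ and a type $t$.
\begin{enumerate}
\item There is a finite set of types $t'$ with $\hgt t'<\hgt t$ such that, if $Q_{t'}(\varphi)=0$ for all of them, then $Q_t(\varphi)\in D_t\cP_t$.
\item For every $F\in\cP_t$ there is a matrix element $\varphi$ with $Q_t(\varphi)=D_tF$ and $Q_{t'}(\varphi)=0$ for all $t'\ne t$ with $\hgt t'\le\hgt t$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:PBW}]
Suppose $\xi\in\cR_t^\vee$ vanishes on $D_t\cP_t$. By (1), the linear form $\varphi\mapsto\xi(Q_t(\varphi))$ factors through finitely many $Q_{t'}(\varphi)$ of smaller height. So $\xi(Q_t)=\sum\xi_{t'}(Q_{t'})$, and surjectivity follows by induction on the height. If $\sum\xi_t(\mathsf P_t)=0$, take $t$ of maximal height with $\xi_t\ne0$. Evaluating on the matrix element from (2) gives $\xi_t(F)=0$ for all $F$, a contradiction.
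\end{proof}

\subsection{Spanning}
Write $Q_{i,j}(z,w)=\gamma_{j-i}(z,w)X^+_i(z)X^+_j(w)$.

\begin{lem}\label{lem:glue}
For $0<r<j-i$ there is a non-zero monomial $c(w)$, independent of the module and of $N$, such that
\[
Q_{i,j}(q^rw,w)=c(w)\,Q_{i+r,j-r}(w,q^rw).
\]
\end{lem}
\begin{proof}
By (R1),
\begin{equation}\label{fuse}
(u-z)e(u)X^+_i(z)\big|_{u=z}=\varkappa zX^+_{i-1}(qz).
\end{equation}
Consider the numerator of a product of $e(u)$, $X^+_i(z)$ and other currents $Y(x)$ of type $e$ or $X^+$. Setting $u=z$ gives $\varkappa z$ times the numerator of the product with $X^+_{i-1}(qz)$, times a factor
\[
\gamma_{eY}(z,x)\,\gamma_{X_iY}(z,x)/\gamma_{X_{i-1}Y}(qz,x)
\]
for each $Y$. This factor has no zeros or poles at $z/x\in q^\Z$. Indeed, for $Y=e$ it is proportional to $(x-q_2z)(x-q_3z)$. For $Y=X^+$ it is $(z-x)\gamma_d(z,x)/\gamma_{d+1}(qz,x)$, and the order of $\gamma_d$ at $z/x=q^n$ is $[n\ge1]-[n\ge d]$.

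Now take the numerator of $e(u_1)\cdots e(u_r)X^+_{i+r}(z)X^+_j(w)$. Setting $u_a=q^{a-1}z$ successively gives a multiple of $Q_{i,j}(q^rz,w)$. Setting $u_a=q^{a-1}w$ gives a multiple of $Q_{i+r,j-r}(z,q^rw)$. Both multipliers are finite and non-zero at $z=w$, where the two specializations coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual} (1)]
Each delta function term in the relations for $[e,f]$ and $[\check e,\check f]$, in (R1) and in (R3) has smaller height than the product it comes from. By ($*$), we may drop these terms under $\varphi$ when two neighbors in a permutation of \eqref{product} are exchanged. Only finitely many types are involved.

For currents $Y,Y'$ from different groups, with $Y$ first in \eqref{product}, relation \eqref{pair} then holds with $\gamma_{YY'}$ replaced by $1$ and $\gamma_{Y'Y}$ by $\gamma_{Y'Y}/\gamma_{YY'}$. The proof of Lemma \ref{lem:num} now shows that $Q_t(\varphi)/D'_t$ is a Laurent polynomial.

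We have $(i+r)^2+(j-r)^2<i^2+j^2$ for $0<r<j-i$. So Lemma \ref{lem:glue} and ($*$) show that $Q_t(\varphi)$ is divisible by $D^+_I$, and likewise by $D^-_J$. The three factors of $D_t$ are coprime. The quotient is symmetric in the variables of equal currents. It satisfies the wheel conditions, since $D_t$ does not vanish identically on a wheel.
\end{proof}

Part (2) is proved in Section \ref{sec:rep}.

\subsection{Consequences}
Part (1) for $k=l=0$ uses only the relations of $\K$, while part (2) is realized on $\A_{M,N}$ modules. This gives the second statement below. The first is the case $F=1$ of the empty type.

\begin{cor}
For all $M,N,C$ there is a non-zero restricted $\A_{M,N}$ module of level $C$. The completion of $\K$, defined in the same way by restricted $\K$ modules, embeds in $\widehat\A^{\,C}_{M,N}$.
\end{cor}

The three factors of $\cP_t$ thus give a triangular decomposition with $\K$ in the middle. We can also list all relations among the $X^+_i(z)$. Let $Q_I$ be the numerator of $X^+_{i_1}(z_1)\cdots X^+_{i_k}(z_k)$, and $Q^{\Fb}_I$ its value on \eqref{Fockcorr}. Note that $Q_I^\Fb$ does not vanish on any divisor $z_a=q^rz_b$.

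\begin{cor}
Fix $k$ and $R>0$. A family $F_I\in\Lambda_I$, $\|I\|\le R$, has the form $Q_I(\varphi)$ if and only if the functions $G_I=F_I/Q_I^\Fb$, extended to unordered $I$ by symmetry, satisfy
\[
G_{\dots i\dots j\dots}(\dots q^rw\dots w\dots)=G_{\dots i+r\dots j-r\dots}(\dots w\dots q^rw\dots),\qquad 0<r<j-i.
\]
\end{cor}
\begin{proof}
By Lemma \ref{lem:glue}, the two restrictions of the numerators differ by a universal rational factor. The factor is the same in $\Fb$, which gives necessity. Conversely, if $F_{I'}=0$ for $\|I'\|<\|I\|$, the condition makes $F_I$ divisible by $D^+_I$. Subtract the matrix element given by Theorem \ref{thm:dual} (2), and continue by induction on $\|I\|$.
\end{proof}

The two points compared here have the same multisets $\{z_a\}$ and $\{\check z_a\}$. Conditions of this kind are familiar from the residue construction of Hecke algebras \cite{GKV}.

\section{Representations.}\label{sec:rep}

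\subsection{Tensor products}
A level $C$ is called {\it non-resonant} if $C^2\notin q^\Z$. Let $W_1,W_2$ be restricted modules with shifts $N_1,N_2$ and levels $C_1,C_2$. Twist $W_1$ by the automorphism $x\mapsto\tau^{\hdeg x}x$, where $\tau$ is a formal variable. Let $\K$ act on the super tensor product by \eqref{copro}, and set
\begin{equation}\label{tensor}
\begin{aligned}
X^+(\bz)&\mapsto X^+(\bz)\otimes1+(-1)^{N_1}\sum_{\br}L^-_{\br}(\bz)\otimes X^+(\bC_1\bq^{-\br}\bz),\\
X^-(\bw)&\mapsto\sum_{\br}X^-(\bC_2\bq^{-\br}\bw)\otimes L^+_{\br}(\bw)+1\otimes X^-(\bw).
\end{aligned}
\end{equation}
The labeling of $W_2$ is chosen to fit these formulas. Apart from the sign and the twist, they were suggested in \cite[Section 4.3]{FJM}, where the cases with a factor $\F_1$ or $\check\F_1$ are established. Up to an overall power of $\tau$, the term with index $\br$ carries $\tau^{|\br|}$. So the sums converge in $(W_1\otimes W_2)((\tau^{1/2}))$.

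\begin{prop}\label{prop:tensor}
Suppose that $C_1$ and $C_2$ are both non-resonant, or that $X^\pm$ act by zero on one of $W_1,W_2$. Then $W_1\otimes W_2$ generates under these operators a restricted module of shift $N_1+N_2$ and level $C_1C_2$.
\end{prop}

The proof is in Appendix \ref{sec:app}.

We regard the result as a complex module and iterate, with a new variable at each step. In a product of several factors, each term of $e$, $\check e$ or $X^+$ has that current in one factor, where we say it {\it ends}. It has $\psi^-$, $\check\psi^-$ or $L^-$ in the earlier factors and $1$ in the later ones. The mirror statement holds for $f,\check f,X^-$.

Formulas \eqref{copro} and \eqref{tensor} preserve the total horizontal degree. Twist the whole product by two more variables, for the horizontal degree and the $K$-degree. Extracting coefficients, we can then keep only the terms with a prescribed horizontal degree in each factor and a prescribed $K$-degree. We call the result a {\it component} of a matrix element. It is again a matrix element of a restricted module.

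\subsection{Transcendental levels}
Let $\Bbbk\subset\C$ be a countable subfield containing $s_1,s_2$ and the constants in the relations.

\begin{lem}\label{lem:generic}
For every $N$ and every $C$ transcendental over $\Bbbk$, there is a non-zero restricted module of shift $N$ and level $C$.
\end{lem}
\begin{proof}
For large $p$, Proposition \ref{prop:tensor} gives a module
\[
U_p=\Fb^{\otimes p}\otimes\check\F_1^{\otimes(N+p(M+1))}
\]
of shift $N$ and level $s_3^p$. Let $v_p$ be the product of the top vectors of weight $0$, placed in degree $0$. A word with at most $n$ letters $X^\pm$ changes the weight in at most $n$ factors, each by at most $n$. So it raises the degree of $v_p$ by an amount bounded independently of $p$.

Take a non-principal ultrafilter. The ultraproduct of the $U_p$ is a vector space over the ultrapower $\mathbb K$ of $\C$. Let $U$ be the subspace spanned over $\mathbb K$ by the words applied to $v=(v_p)$. It is graded and satisfies the same bounds.

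Apply a Fourier coefficient of a relation to a vector $xv_p$. By the uniform bounds, the result is a finite linear relation among words applied to $v_p$. Its coefficients are Laurent polynomials over $\Bbbk$ in the level, and do not otherwise depend on $p$. Hence the relations hold on $U$, with level $(s_3^p)\in\mathbb K$.

This element is transcendental over $\Bbbk$. The field $\mathbb K$ is algebraically closed and has the cardinality of $\C$. So there is a $\Bbbk$-embedding $\C\to\mathbb K$ sending $C$ to $(s_3^p)$. Restrict scalars along it.
\end{proof}

\subsection{Products of $X^+$}
Consider products of $k$ copies of $\Fb$, each twisted by a power of $\sigma$. Call a functional {\it elementary} if it is a sum of components of matrix elements between the covector $\langle1|\otimes\dots\otimes\langle1|$ and vectors of weight $0$ in every factor.

\begin{lem}\label{lem:plus}
For every $F\in\Lambda_I$ there is an elementary $\varphi$ with $Q_I(\varphi)=D^+_IF$ and $Q_{I'}(\varphi)=0$ for all $I'\ne I$ of length $k$ with $\|I'\|\le\|I\|$.
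\end{lem}
\begin{proof}
{\it Step 1: the terms.} In a term contributing to $Q_{I'}(\varphi)$, exactly one current ends in each factor. Let $X^+_{i'_{a(\mu)}}(z_{a(\mu)})$ end in factor $\mu$. Through the $L^-_{\br}$ it emits currents $e,\check e$, which are absorbed by earlier factors. Up to a constant depending only on $\mu$, the horizontal degree in factor $\mu$ is $-m_\mu$, where
\[
m_\mu=i'_{a(\mu)}+\#\{\text{emitted by this current}\}-\#\{\text{absorbed by factor }\mu\}.
\]
Therefore
\begin{equation}\label{dom}
\sum_{\mu\le\nu}\bigl(i'_{a(\mu)}-m_\mu\bigr)\ge0\qquad(1\le\nu\le k),
\end{equation}
with equality for $\nu=k$. Equality holds for all $\nu$ exactly when nothing is emitted. For fixed $(m_\mu)$ and $I'$ there are finitely many terms. We use only components with $\sum m_\mu=\sum i_a$, so only the $I'$ with this sum occur.

Twisting factor $\mu$ by $\sigma^n$ multiplies a term by $(c_\mu q^{\rho_\mu}z_{a(\mu)})^n$. Here $c_\mu\ne0$ does not depend on the term. The integer $\rho_\mu$ is the number of currents $e$ absorbed minus the number emitted. Taking linear combinations, we can insert $\prod_\mu\phi_\mu(q^{\rho_\mu}z_{a(\mu)})$ for arbitrary Laurent polynomials $\phi_\mu$.
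\smallskip

{\it Step 2: localization.} Let $\mathcal M\subset\oplus_{I'}\Lambda_{I'}$ be the space of the families $(Q_{I'}(\varphi))$, where $I'$ runs over the finite set with $\sum i'_a=\sum i_a$ and $\|I'\|\le\|I\|$. Let
\[
\mathcal O=\C[z_1^{\pm1},\dots,z_k^{\pm1}]^{S_k}\otimes\C[\check z_1^{\pm1},\dots,\check z_k^{\pm1}]^{S_k}
\]
act on $\Lambda_{I'}$ through $\check z_a=q^{i'_a}z_a$.

We claim that $\mathcal M$ is an $\mathcal O$-submodule. By (R1), $[h_{-r},X^+(\bz)]$ is a non-zero multiple of $z^{-r}X^+(\bz)$ for $r>0$. The covector is killed by $h_{-r}$. So applying $h_{-r}$ to the vector multiplies the family by a non-zero multiple of $\sum z_a^{-r}$. In the same way $\check h_{-r}$ gives $\sum\check z_a^{-r}$. Twisting all factors by $\sigma$ gives $z_1\cdots z_k$, because $\sum\rho_\mu=0$, and this product is proportional to $\check z_1\cdots\check z_k$. The claim follows.

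All these modules are finitely generated over $\mathcal O$. So it suffices to prove $D^+_I\Lambda_I\subset\mathcal M$ after completion at each maximal ideal. Such an ideal fixes the multisets $\{z_a\}$ and $\{\check z_a\}$. The completion of $\Lambda_{I'}$ is a product of complete local rings, one for each point $(z_a)$ having these multisets, taken up to permutations preserving $I'$. Fix such a point $p=(p_a)$ for $I$. We must produce any germ at $p$ divisible by $D^+_I$, together with zero at all other points and for all other $I'$.

The terms of Step 1 are rational functions whose denominators do not depend on the $\phi_\mu$. By the Chinese remainder theorem and continuity, we may therefore take for $\phi_\mu$ any collection of formal germs at the finitely many points involved.
\smallskip

{\it Step 3: the order.} Choose a function $\lambda:\C^\times\to\Z$ with $\lambda(qz)=\lambda(z)$ and $\lambda(q_2z)=\lambda(z)+1$. Renumber the pairs $(i_a,p_a)$ so that
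\begin{equation}\label{order}
b_\mu=i_\mu+M\lambda(p_\mu)\quad\text{satisfies}\quad b_1\ge b_2\ge\dots\ge b_k.
\end{equation}
Take $m_\mu=i_\mu$ and the vector $|0\rangle\otimes\dots\otimes|0\rangle$. Let $\phi_\mu$ be an arbitrary germ at $p_\mu$, and zero at all other points.

Suppose a term contributes at a point $(p'_a)$ for $I'$. Then $p'_{a(\mu)}\in q^\Z p_\mu$. The sum of the labels over the variables in one $q$-orbit is determined by the two multisets, since it is read off from $\prod\check z_a/\prod z_a$ over that orbit. Hence $\sum i'_{a(\mu)}\lambda(p_\mu)=\sum i_\mu\lambda(p_\mu)$. Writing $x_\mu=i'_{a(\mu)}-i_\mu$, we get
\[
\|I'\|-\|I\|=\sum_\mu x_\mu^2+2\sum_\mu b_\mu x_\mu=\sum_\mu x_\mu^2+2\sum_{\nu<k}(b_\nu-b_{\nu+1})\sum_{\mu\le\nu}x_\mu .
\]
By \eqref{dom} and \eqref{order}, the last sum is non-negative. Since $\|I'\|\le\|I\|$, all $x_\mu$ vanish. So $I'=I$, nothing is emitted, and the point is $p$.
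\smallskip

{\it Step 4: the germ.} By Lemma \ref{lem:exch} and \eqref{eps}, each surviving term may be computed in the order where currents ending in later factors stand on the left. Then all the $L^-_{\mathbf 0}$ act on the covector by constants. Absorbing monomials in the $\phi_\mu$, we find that the germ at $p$ is
\begin{equation}\label{germ}
\Sym\Bigl(\prod_\mu\phi_\mu(z_\mu)\prod_{\mu<\nu}\gamma_{i_\mu-i_\nu}(z_\nu,z_\mu)\Bigr),
\end{equation}
symmetrized over the permutations preserving the pairs $(i_\mu,p_\mu)$.

Fix $\mu<\nu$ and put $d=i_\mu-i_\nu$. If $p_\nu\in q_2q^\Z p_\mu$, then \eqref{order} gives $d\ge M$, so $\gamma_d$ has no factors containing $q_2$. If $p_\nu\in q_3q^\Z p_\mu$, then $d\ge-M$, so it has no factors containing $q_3$. If $p_\nu\in q^\Z p_\mu$, then $d\ge0$. In this case $\gamma_d$ is a unit times $\prod_{0<r<d}(z_\nu-q^rz_\mu)$ for $d>0$, and a unit times $(z_\nu-z_\mu)^{-1}$ for $d=0$.

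Thus the product of the $\gamma$'s in \eqref{germ} is a unit times $D_I^+/V$, where $V$ is the Vandermonde product of the variables being symmetrized. The products $\prod\phi_\mu$ span a dense space of germs, and $G\mapsto\Sym(G/V)$ maps onto the symmetric germs. This proves the lemma.
\end{proof}

The mirror statement holds for $X^-$. There the vector is a product of top vectors and the covector is arbitrary.

\subsection{Proof of Theorem \ref{thm:dual} (2)}
Fix $t$ and put $\nu=m+\check m+n+\check n$. Consider
\[
W=\bigl(W^+\otimes W^e\otimes U_1\bigr)\otimes\bigl(U_2\otimes W^0\otimes W^f\otimes W^-\bigr).
\]
Here $W^+$ and $W^-$ consist of $k$ and $l$ copies of $\Fb$, twisted by arbitrary powers of $\sigma$, and
\[
W^e=\F_1^{\otimes n}\otimes\check\F_1^{\otimes\check n},\qquad W^0=\F_1^{\otimes(\nu+1)}\otimes\check\F_1,\qquad W^f=\F_1^{\otimes m}\otimes\check\F_1^{\otimes\check m}.
\]
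The modules $U_1,U_2$ come from Lemma \ref{lem:generic}. Every non-zero complex number is a product of two numbers transcendental over $\Bbbk$. So we can choose $U_1,U_2$ such that $W$ has shift $N$ and level $C$. We build each bracket outward from $U_1$ or $U_2$. All partial products then have transcendental levels, and Proposition \ref{prop:tensor} applies at every step.

Take the components of matrix elements of $W$ with the following properties.
\begin{itemize}
\item The weight changes by $1$ in each factor of $W^+$, by $-1$ in each factor of $W^-$, and by $0$ elsewhere.
\item The horizontal degree is $\alpha/2+1$, $\alpha/2$ and $\alpha/2-1$ in each factor of $W^e$, $W^0$ and $W^f$, respectively.
\item The $K$-degree is $\alpha-\check\alpha$.
\end{itemize}
Let $\mathcal L$ be the span of the resulting families $(Q_{t'}(\varphi))$, $\hgt t'\le\hgt t$.

Consider a non-zero term of some $Q_{t'}(\varphi)$. There are at most $k+l$ currents $X^\pm$. By the weights, exactly one $X^+$ ends in each factor of $W^+$, and exactly one $X^-$ in each factor of $W^-$. So they act as the identity on the middle factors. Also, there are at most $\nu$ other currents.

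If $\alpha'\ne\alpha$, one of these would have to end in every factor of $W^0$, which has more than $\nu$ factors. So $\alpha'=\alpha$, and then $\check\alpha'=\check\alpha$. Now each of the $\nu$ factors of $W^e$ and $W^f$ needs a current, so each receives exactly one. Hence $t'$ differs from $t$ at most in the sequences $I',J'$. Moreover, only $H^-H^+K^\alpha\check K^{\check\alpha}$ acts on $U_1$, $U_2$ and $W^0$.

The matrix elements of a normally ordered exponential on a Fock space span all polynomials in its coefficients. Applying this to $H^-H^+$ on $W^0$, we see that $\mathcal L$ is stable under multiplication by $\C[y]$. It is stable under differentiation in $y$, which amounts to applying $h_r$ or $\check h_r$ to the vector or covector. By Taylor's formula $\mathcal L=\C[y]\otimes\mathcal L|_{y=0}$. So we may put $y=0$.

On $W^+$ take an elementary functional, and on $W^-$ the mirror image of one. The currents $\psi^-,\check\psi^-$ coming from $e,\check e$ stand to the left of all $X^+$ in \eqref{product}, and act trivially on the covector of $W^+$. The same holds for $\psi^+,\check\psi^+$ and the vector of $W^-$. Choose non-zero matrix elements of $K^\alpha\check K^{\check\alpha}$ on $U_1,U_2,W^0$. Then $Q_{t'}(\varphi)$ is $D'_{t'}$ times a product of four independent numerators, computed on $W^-$, $W^f$, $W^e$ and $W^+$.

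On $W^e$ it suffices to treat $\F_1^{\otimes n}$, since the two algebras commute. Put the currents ending in later factors on the left, as in Step 4 above. The numerator becomes
\[
\Sym\Bigl(G(u)\prod_{a<b}\zeta(u_b,u_a)\Bigr),
\]
where $G$ is a matrix element of a normally ordered exponential. In factor $a$ the coefficient of $h_r$, $r>0$, is a non-zero multiple of $u_a^{-r}$. The coefficient of $h_{-r}$ is a non-zero multiple of $u_a^r$ plus a combination of the $u_b^r$ with $b>a$. So these $G$ span all Laurent polynomials. By Proposition \ref{prop:wheel}, $W^e$ gives all of $\cS_n\otimes\check\cS_{\check n}$. Likewise $W^f$ gives $\cS_m\otimes\check\cS_{\check m}$.

Finally, choose the functionals on $W^\pm$ by Lemma \ref{lem:plus} and its mirror image. Suppose $(I',J')\ne(I,J)$ and $\|I'\|+\|J'\|\le\|I\|+\|J\|$. Then either $I'\ne I$ and $\|I'\|\le\|I\|$, or $J'\neq J$ and $\|J'\|\le\|J\|$. In both cases $Q_{t'}(\varphi)=0$. The values $Q_t(\varphi)$ span $D_t\cP_t|_{y=0}$. This completes the proof of Theorems \ref{thm:dual} and \ref{thm:PBW}.\qed

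\appendix

\section{Proof of Proposition \ref{prop:tensor}}\label{sec:app}

Write \eqref{tensor} as $X^+=A+B$ and $X^-=B'+A'$, where $B,B'$ are the infinite sums. A word with at most $n$ letters $X^\pm$ acts by sums of tensor products of such words. This gives the bounds required of a restricted module. It remains to check the relations on vectors of $W_1\otimes W_2$, order by order in $\tau$. Put $C=C_1C_2$.

\subsection{Relations (R1)}
We show that $A$ and $B$ satisfy (R1) separately. The checked and mirror relations are obtained in the same way. For $A$ the claim is immediate from \eqref{copro}. For $B$ the Cartan relations follow from \eqref{psiL}.

Suppress the sign, the checked currents and the second arguments, and put $z_r=C_1q^{-r}z$. By \eqref{psiL} and (R1) in $W_2$, the summand $\psi^-(u)\otimes e(C_1u)$ contributes to $e(u)B(z)-\omega^-(z/u)B(z)e(u)$ the sum
\[
\varkappa\sum_{r\ge0}\delta(q^{-r}z/u)\,\psi^-(u)L^-_r(z)\otimes X^+(qz_r).
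\]
The contribution of $e(u)\otimes1$ is given by \eqref{eL}. Its second terms cancel the terms above with $r\ge1$. Its first terms and the term with $r=0$ add up to $\varkappa\,\delta(z/u)B(qz)$, because $\psi^-(z)L^-_0(z)=L_0^-(qz)$.

By \eqref{fL}, the summand $f(C_2u)\otimes\psi^+(u)$ contributes to $[f(u),B(z)]$ the sum
\[
\varkappa\sum_{r\ge1}\Bigl(\delta\Bigl(\frac z{qCu}\Bigr)L^-_{r-1}(z/q)\psi^+(C_2u)-\delta\Bigl(\frac{z_r}{C_2u}\Bigr)L^-_{r-1}(z)\Bigr)\otimes X^+(z_r)\psi^+(u).
\]
The second terms cancel the contribution of $1\otimes f(u)$. The first terms give $\varkappa\,\delta(z/qCu)B(z/q)\Delta\psi^+(u)$, as required.

\subsection{Propagation of poles}
Remove the overall powers of $\tau$ from $B$ and $B'$, fix $n$, and work modulo $\tau^{n+1}$. Only terms with $|\br|\le n$ remain, whatever the labels. Note that $\Delta e$ and $\Delta\check e$ are polynomial in $\tau$.

Let $Y$ be $B$ or $B'$. Up to monomials, the matrix elements of $B(\bz)Y(\bw)$ are rational functions of $z/w$. For $\bx=(x,\check x)$, let $o(\bx)$ be the supremum of the orders of their poles at $z/w=x$. It is taken over all matrix elements and all labels for which $\check z/\check w=\check x$ at that point. Zeros count as poles of negative order. Put $(x_0,\check x_0)=(1,1)$ for $Y=B$, and $(x_0,\check x_0)=(1/qC,\,1/\cq_1\check C)$ for $Y=B'$.

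\begin{lem}\label{lem:prop}
We have
\[
o(qx,\check x)\le o(x,\check x)+[x=x_0],\qquad o(x,\check x/q)\le o(x,\check x)+[\check x=\check x_0].
\]
\end{lem}
\begin{proof}
Consider a matrix element of $(u-z)(u-x_0w)\,e(u)B(\bz)Y(\bw)$. Its powers of $u$ are bounded above, since the degrees in $B(\bz)Y(\bw)v$ are. By (R1) we can move $e(u)$ to the right end, so they are also bounded below. It is thus a Laurent polynomial in $u$. Its coefficients are combinations, over $\C[z^{\pm1},w^{\pm1}]$, of matrix elements of $B(\bz)Y(\bw)$. By \eqref{fuse}, its value at $u=z$ is the matrix element of $\varkappa z(z-x_0w)B(qz,\check z)Y(\bw)$. This gives the first inequality. The second follows with $\check e(u)$ in place of $e(u)$.
\end{proof}

We say that a statement holds {\it far away} if it holds whenever $x$ and $\check x$ both lie outside some finite set, which may depend on $n$.

\subsection{Relations (R2)}
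We treat $X^+$. For $X^-$ one uses the mirror argument, with $\tau\Delta f$ and $\tau\Delta\check f$. The relation splits according to the change of weight in $W_1$. The part $AA$ is (R2) in $W_1$.
\smallskip

{\it The part $BB$.} By Lemma \ref{lem:exch} and \eqref{eps}, it holds term by term for rational functions. We must show that $\gamma_d(z,w)B(\bz)B(\bw)$ has no poles. With $\check x=q^{-d}x$, the order of vanishing of $\gamma_d$ at $z/w=x$ is
\[
\theta(\bx)=[x\in q^{\Z_{>0}}]-[\check x\in q^{\Z_{\ge0}}]+\sum_{c=2,3}[x\in q_cq^{\Z_{\le0}}]\,[\check x\in\cq_cq^{\Z_{\ge0}}].
\]
Put $p=o-\theta$. We need $p\le0$.

This holds far away. Indeed, in a given term the first factor $L^-_{\br}(\bz)L^-_{\bs}(\bw)$ is regular far away. By (R2) in $W_2$, the second factor has a pole of order at most $\theta(\bq^{\bs-\br}\bx)$, and this equals $\theta(\bx)$ far away.

Lemma \ref{lem:prop} and the formula for $\theta$ give
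\begin{align*}
&p(qx,\check x)\le p(x,\check x)\quad\text{for }x\ne q_2,q_3,\\
&p(x,\check x/q)\le p(x,\check x)\quad\text{for }\check x\ne\cq_2,\cq_3.
\end{align*}
The relation for rational functions gives $p(\bx)=p(\bx^{-1})$. The map $x\mapsto1/qx$ exchanges $q_2$ and $q_3$, and similarly for the checked parameters. So both inequalities are equalities. A $q$-orbit contains at most one of $q_2,q_3$, and at most one of $\cq_2,\cq_3$. Hence any $\bx$ can be moved far away without changing $p$. Therefore $p\le0$ everywhere.
\smallskip

{\it The part $AB+BA$.} It is absent if $X^\pm$ vanish on one factor, so assume that $C_1$ is non-resonant. Fix a current $X^-_{j}(w')$ on $W_1$, and write (R3) as
\[
[X^+(\bz),X^-_j(w')]=\Theta^+(\bz)-(-1)^{N_1}\Theta^-(\bz).
\]
Define
\begin{align*}
Z^\pm={}&\gamma_d(z,w)\bigl(X^+(\bz)\Theta^\pm(\bw)+\eta\,\Theta^\pm(\bz)X^+(\bw)\bigr)\\
&-\epsilon_d\,\gamma_{-d}(w,z)\bigl(X^+(\bw)\Theta^\pm(\bz)+\eta\,\Theta^\pm(\bw)X^+(\bz)\bigr).
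\end{align*}
The bracket of (R2) in $W_1$ with $X^-_j(w')$ gives $Z^+=(-1)^{N_1}Z^-$.

Group the terms of $Z^\pm$ containing the same delta function. By Lemma \ref{lem:exch} and \eqref{eps}, each group is that delta function times the difference of two expansions of one rational function of $z/w$. The poles of this function lie in $q^\Z$. To see this, compute it in the order $L^-X^+$ or $X^+L^+$. There the Cartan current stands at an end, and the only denominators are those of $\gamma_{\pm d}$, the factors $\gamma_{eX^+}$ or $\gamma_{X^+f}$, and their checked versions.

It follows that $Z^\pm$ is annihilated by a polynomial in $w'/z$ with roots in $C_1^{\mp1}q^\Z$. These two polynomials are coprime, so $Z^-=0$. Up to sign, the part $AB+BA$ of (R2) is the sum over $j$ of the constant terms in $w'$ of $Z^-\otimes X^+_{-j}(w')$. Hence it vanishes.

\subsection{Relation (R3)}
Put $\bz'=\bC_1\bq^{-\br}\bz$, $\bw'=\bC_2\bq^{-\bs}\bw$ and
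\[
T=\sum_{\br,\bs}\delta(\bz'/\bw')\,L^-_{\br}(\bz)\otimes L^+_{\bs}(\bw).
\]
Relation (R3) in the two factors gives
\begin{align*}
[A,B']&=\sum_{\br,\bs}\delta\Bigl(\frac{\bC\bq^{-\br-\bs}\bw}{\bz}\Bigr)L^+_{\br}(\bw')\otimes L^+_{\bs}(\bw)-(-1)^{N_1}T,\\
[B,A']&=(-1)^{N_1}T-(-1)^{N_1+N_2}\sum_{\br,\bs}\delta\Bigl(\frac{\bC\bq^{-\br-\bs}\bz}{\bw}\Bigr)L^-_{\br}(\bz)\otimes L^-_{\bs}(\bz').
\end{align*}
By \eqref{DL} and its mirror image, their sum is the right hand side of (R3). Clearly $[A,A']=0$. It remains to prove $[B,B']=0$, and we may assume that $C_2$ is non-resonant.

Up to sign, a term of $B(\bz)B'(\bw)$ is
\[
L^-_{\br}(\bz)X^-(\bw')\otimes X^+(\bz')L^+_{\bs}(\bw).
\]
By Lemma \ref{lem:exch}, reversing both products gives the factors $\Omega(\bz'/\bw')$ and $\Omega(\bw'/\bz')$, whose product is $1$. So $BB'\simeq\eta B'B$, and it suffices to show that $BB'$ has no poles.

The poles of the displayed term come from $\gamma_{eX^-}$, $\gamma_{X^+f}$ and their checked versions. They lie at $x\in(C_2/C_1)q^\Z$, and there are none far away. Since $C_2^2\notin q^\Z$, such points never satisfy $x=x_0$ or $\check x=\check x_0$. By Lemma \ref{lem:prop}, a pole at $(x,\check x)$ would give poles at $(q^{-a}x,q^b\check x)$ for all $a,b\ge0$. This is impossible, and the proposition is proved.\qed

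\end{document}
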